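\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GS}{\mathsf{GS}}
\newcommand{\SGS}{\mathsf{SGS}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\lp}{\mathbin{\parr}}
\newcommand{\unit}{\varnothing}
\newcommand{\via}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\dn}[1]{\mathsf{#1}{\downarrow}}
\newcommand{\up}[1]{\mathsf{#1}{\uparrow}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\Rule}[3]{#1\,\dfrac{#2}{#3}}

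\title[A Short Proof of Cut Admissibility on Graphs]
{A Short Proof of Cut Admissibility\\ for a Proof System on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the cut rule, and with it the whole up-fragment, is
admissible for the system $\GS$ of Acclavio, Horne and Stra\ss burger, which
reasons about arbitrary undirected graphs. The original proof goes through
splitting and context reduction. A later route, due to Acclavio, goes through a
sequent calculus on formulas that encode graphs. We use a calculus of four rules
on the graphs themselves, in which a module can be inserted at any depth. The
opposite operation, extracting a module, is needed only where it amounts to a cut
on a smaller graph, so the induction hypothesis provides it. Cut admissibility
then takes one induction with four principal cases. The proof is self-contained.
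\end{abstract}

\maketitle

\section{Introduction}

Gentzen's method for eliminating cuts~\cite{Gen35} relies on the fact that a
formula can be taken apart in only one way. When both premises of a cut introduce
the cut formula, they introduce it from matching pieces, and the cut can be
passed on to those pieces.

Acclavio, Horne and Stra\ss burger~\cite{AHS20,AHS22} introduced a proof system
$\GS$ in which graphs take the place of formulas, and modules take the place of
subformulas. Here a cut graph can be taken apart in many ways, as two small
examples show. In the triangle $a\otimes b\otimes c$, the modules $a\otimes b$
and $b\otimes c$ overlap. And the path
\[
  a \;\text{---}\; b \;\text{---}\; c \;\text{---}\; d
\]
is indecomposable, but removing the module $b$ leaves $a\lp(c\otimes d)$, which
has a module $c\otimes d$ that was not there before.

The main theorem of~\cite{AHS22} says that cut is nevertheless admissible for
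$\GS$. Its proof uses splitting and context reduction lemmas, established by a
mutual induction with several levels of case analysis. Acclavio~\cite{Acc23}
later found a shorter route. He encodes graphs as formulas, with a connective for
each prime graph, proves cut elimination for a sequent calculus on these
formulas, shows that formulas encoding the same graph are equivalent, and
translates between that calculus and $\GS$.

We keep the outline of Acclavio's argument: find a calculus of tree-shaped proofs
that is sound for $\GS$, show that it admits cut, and use cut to simulate deep
inference. Three things make our proof simpler.
\begin{enumerate}
\item \emph{No encoding.} A sequent is a graph, whose connected components act as
  its formulas. We need no rules for $\lp$, $\otimes$ or units, and nothing has
  to be proved about different ways of writing one graph.
\item \emph{Extraction from the induction hypothesis.} If one premise of a cut
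  inserts a module $B$ into the cut graph, we make the other premise match by
  extracting $B^\bot$ from it. This is done inside proper pieces of the cut
  graph, where it is just a smaller cut. So extraction needs no induction of its
  own.
\item \emph{One case for two modules.} If both premises insert a module, a single
  argument covers disjoint, nested and overlapping modules.
\end{enumerate}

Section~\ref{sec:modules} proves the two facts about modules that we need, and
Section~\ref{sec:system} recalls $\GS$ and states the theorems.
Section~\ref{sec:trees} introduces the auxiliary calculus, and
Section~\ref{sec:cut} shows that it admits cut. The theorems follow in
Section~\ref{sec:up}. We compare our proof with earlier ones in
Section~\ref{sec:related} and conclude in Section~\ref{sec:conclusion}. None of
the proofs uses a result from the cited papers.

\section{Modules and Prime Graphs}\label{sec:modules}

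We follow the terminology of~\cite{AHS22}. A \emph{graph} is finite, simple and
undirected, and each vertex is labelled by an atom $a$ or $a^\bot$, where
$a^{\bot\bot}=a$. Graphs are taken up to label-preserving isomorphism. We write
$\unit$ for the empty graph, and we do not count it as connected.

The \emph{dual} $G^\bot$ has the same vertices as $G$, the complementary edges,
and the dual labels. The \emph{par} $G\lp H$ is the disjoint union. The
\emph{tensor} $G\otimes H$ is the disjoint union with all edges between $G$ and
$H$ added. Implication is defined by $G\multimap H=G^\bot\lp H$.

We identify a set $X$ of vertices of $G$ with the subgraph that it induces in
$G$. Thus $X^\bot$ is the subgraph that it induces in $G^\bot$. We write $G-X$
for the subgraph induced by the remaining vertices.

\begin{definition}
A set $X$ of vertices is a \emph{module} of $G$ if each vertex outside $X$ is
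adjacent to all of $X$ or to none of $X$. It is \emph{proper} if $X\neq G$. A
graph is \emph{prime} if it has at least two vertices and each of its proper
modules has at most one vertex.
\end{definition}

A graph and its dual have the same modules, so the dual of a prime graph is
prime. If $X$ is a module of $G$ and $D$ is an induced subgraph of $G$, then
$X\cap D$ is a module of $D$. We use these facts without comment.

\begin{definition}
Let $G$ have vertices $v_1,\dots,v_n$, and let $M_1,\dots,M_n$ be possibly empty
graphs. The \emph{composition} $G\via{M_1,\dots,M_n}$ is the disjoint union of
the $M_i$, with all edges between $M_i$ and $M_j$ added whenever $v_i$ and $v_j$
are adjacent. A \emph{context} $C[\cdot]_R$ is a graph $C$ with a set $R$ of its
vertices. The graph $C[X]_R$ is $C\lp X$ with all edges between $R$ and $X$
added.
\end{definition}

Note that $G\via{M_1,\dots,M_n}^\bot=G^\bot\via{M_1^\bot,\dots,M_n^\bot}$. Also,
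$X$ is a module of $G$ exactly when $G=(G-X)[X]_R$ for some $R$. The next two
lemmas are standard in the theory of modules, which goes back to
Gallai~\cite{Gal67}.

\begin{lemma}\label{lem:overlap}
Let $B$ and $B'$ be modules of $A$. Then $B\setminus B'$ is completely joined to
$B\cap B'$ in $A$, or $B'\setminus B$ is completely joined to $B\cap B'$ in
$A^\bot$.
\end{lemma}

\begin{proof}
If the second statement fails, some $z\in B'\setminus B$ is adjacent in $A$ to a
vertex of $B\cap B'$. Let $x\in B\setminus B'$. Since $B$ is a module, $z$ is
adjacent to $x$. Since $B'$ is a module, $x$ is then adjacent to all of $B'$.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $A=P\via{M_1,\dots,M_n}$, where $P$ is prime, $n\ge4$, and all $M_i$ are
non-empty. Then every proper module of $A$ is contained in some $M_i$. In
particular, $A$ and $A^\bot$ are connected, and $A$ determines $P$ and the $M_i$
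up to renumbering.
\end{lemma}

\begin{proof}
Suppose that a proper module $X$ meets two of the $M_i$. The vertices $v_i$ for
which $X$ meets $M_i$ form a module of $P$, so $X$ meets every $M_i$. Take a
vertex outside $X$, say in $M_k$. It is adjacent to all or none of $X$, so $v_k$
is adjacent to all or none of $P-v_k$. Hence $P-v_k$ is a module of $P$, a
contradiction.

If $A$ or $A^\bot$ were disconnected, two proper modules would cover $A$, which
is impossible as $n>2$. Finally, the $M_i$ are the maximal proper modules of $A$,
and $P$ records which of them are joined.
\end{proof}

\section{The Proof System}\label{sec:system}

System $\GS$ consists of the three \emph{down-rules} on the left below. System
$\SGS$ also has the three \emph{up-rules} on the right.
{\small
\[
\begin{array}{c@{\qquad}c}
\Rule{\dn{ai}}{\unit}{a^\bot\lp a}
&
\Rule{\up{ai}}{a\otimes a^\bot}{\unit}
\\[3.5ex]
\Rule{\dn{ss}}{B[A]_S}{B\lp A}\;\;(S\neq\unit)
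&
\Rule{\up{ss}}{B\otimes A}{B[A]_S}\;\;(S\neq B)
\\[3.5ex]
\Rule{\dn{p}}{(M_1\lp N_1)\otimes\dots\otimes(M_n\lp N_n)}
             {P\via{M_1,\dots,M_n}\lp P^\bot\via{N_1,\dots,N_n}}
&
\Rule{\up{p}}{P\via{M_1,\dots,M_n}\otimes P^\bot\via{N_1,\dots,N_n}}
             {(M_1\otimes N_1)\lp\dots\lp(M_n\otimes N_n)}
\end{array}
\]}%
In the super switch rules $\dn{ss}$ and $\up{ss}$, the graph $A$ is non-empty. In
the prime rules $\dn p$ and $\up p$, the graph $P$ is prime, $n\ge4$, and all
$M_i$ are non-empty. Each up-rule is the dual of its down-rule: it leads from
$Y^\bot$ to $X^\bot$ exactly when the down-rule leads from $X$ to $Y$. The
\emph{cut} is the rule
\[
  \Rule{\up i}{A\otimes A^\bot}{\unit}
\]
for an arbitrary graph $A$.

\begin{definition}
A \emph{step} replaces $C[X]_R$ by $C[Y]_R$, where $C[\cdot]_R$ is any context
and $X$ and $Y$ are the premise and the conclusion of a rule instance. A
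\emph{proof} of $G$ in a system $\mathsf S$ is a sequence of steps of $\mathsf S$
from $\unit$ to $G$. If there is one, we write $\vdash_{\mathsf S}G$. A rule is
\emph{admissible} for $\GS$ if each of its steps, in any context, preserves
provability in $\GS$.
\end{definition}

This is the sequential form of the open deduction proofs
of~\cite[Section~4]{AHS22}, obtained by carrying out parallel subderivations one
after another. Since contexts compose, a proof of $G$ can be run inside any
context, where it leads from $C=C[\unit]_R$ to $C[G]_R$.

We can now state the two theorems of~\cite[Section~5]{AHS22} that we are going to
prove.

\begin{theorem}[Cut Admissibility]\label{thm:cut}
The cut rule $\up i$ is admissible for $\GS$.
\end{theorem}

\begin{theorem}\label{thm:up}
Each of the up-rules $\up{ai}$, $\up{ss}$ and $\up p$ is admissible for $\GS$.
\end{theorem}

\section{From Derivations to Trees}\label{sec:trees}

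Proofs in our auxiliary calculus $\GT$ are finite trees of graphs. Its rules are
applied only to whole graphs, never inside a context.

\begin{definition}
The calculus $\GT$ has the following four rules.
\begin{gather*}
\Rule{\ax}{}{a^\bot\lp a}
\qquad\quad
\Rule{\mix}{\Gamma_1\quad\cdots\quad\Gamma_n}{\Gamma_1\lp\dots\lp\Gamma_n}
\qquad\quad
\Rule{\ins}{\Gamma_1\lp B\qquad\Gamma_2\lp(A-B)}{\Gamma_1\lp\Gamma_2\lp A}
\\[2ex]
\Rule{\pr}{\Gamma_1\lp M_1\lp N_1\quad\cdots\quad\Gamma_n\lp M_n\lp N_n}
 {\Gamma_1\lp\dots\lp\Gamma_n\lp P\via{M_1,\dots,M_n}\lp P^\bot\via{N_1,\dots,N_n}}
\end{gather*}
The \emph{side graphs} $\Gamma_i$ are arbitrary and may be empty. In $\mix$ we
allow any $n\ge0$, so $\unit$ is provable. In $\ins$, the graph $A$ is connected
and $B$ is a non-empty proper module of $A$. In $\pr$, the graph $P$ is prime,
$n\ge4$, and all $M_i$ and $N_i$ are non-empty. We write $\Vdash G$ if $G$ is
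provable in $\GT$.
\end{definition}

\begin{observation}\label{obs:principal}
Call the following graphs \emph{principal}: the two vertices in $\ax$, the graph
$A$ in $\ins$, and the two compositions in $\pr$. They are all connected, the
last two by Lemma~\ref{lem:prime}. So each connected component of the conclusion
of a rule is either principal or a component of a side graph.
\end{observation}

\begin{example}
Let $A$ be the path $c\,\text{---}\,a^\bot\,\text{---}\,b^\bot\,\text{---}\,c^\bot$.
The graph $a\lp b\lp A$, an example from~\cite{AHS22}, has the proof
\[
\Rule{\ins}{a\lp a^\bot\qquad
   \Rule{\ins}{b\lp b^\bot\qquad c\lp c^\bot}{b\lp c\lp(b^\bot\otimes c^\bot)}}
  {a\lp b\lp A}
\]
whose leaves are axioms. The upper $\ins$ is the usual tensor rule, and the lower
one inserts the module $a^\bot$ into the path.
\end{example}

\begin{lemma}[Soundness]\label{lem:sound}
If $\Vdash G$, then $\vdash_{\GS}G$.
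\end{lemma}

\begin{proof}
Note that if $X$ is a module of $H$, then $(H-X)\lp X$ is either equal to $H$ or
obtained from $H$ by $\dn{ss}$. We call this \emph{moving $X$ out}. Now use
induction on the proof of $G$. The rule $\ax$ is $\dn{ai}$. For $\mix$, run the
proofs of the premises one after another in the $n$ places of a par.

For $\ins$, write $\Gamma_2\lp A=C[B]_R$ with $C=\Gamma_2\lp(A-B)$. Prove $C$,
and then run the proof of $\Gamma_1\lp B$ in the hole to reach
$C[\Gamma_1\lp B]_R$. Finally move $\Gamma_1$ out.

For $\pr$, run the proofs of the premises one after another in the $n$ places of
a tensor. Then $\dn p$ gives
$P\via{\Gamma_1\lp M_1,\dots,\Gamma_n\lp M_n}\lp P^\bot\via{N_1,\dots,N_n}$.
Finally move each $\Gamma_i$ out.
\end{proof}

The next two lemmas remove the side conditions from $\ins$ and $\pr$.

\begin{lemma}[Insertion]\label{lem:ins}
Let $X$ be a module of a graph $D$. If $\Vdash\Gamma_1\lp X$ and
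$\Vdash\Gamma_2\lp(D-X)$, then $\Vdash\Gamma_1\lp\Gamma_2\lp D$.
\end{lemma}

\begin{proof}
If no edge joins $X$ to $D-X$, use $\mix$. Otherwise $X$ is non-empty, and some
vertex outside $X$ is adjacent to all of $X$. So $X$ is a proper module of one
component $A$ of $D$. Use $\ins$ with side graphs $\Gamma_1$ and
$\Gamma_2\lp(D-A)$.
\end{proof}

\begin{lemma}[Composition]\label{lem:comp}
Let $G$ be any graph with $n$ vertices, and let $\Gamma_i$, $M_i$, $N_i$ be
possibly empty graphs with $\Vdash\Gamma_i\lp M_i\lp N_i$ for $1\le i\le n$. Then
\[
  \Vdash\Gamma_1\lp\dots\lp\Gamma_n\lp
  G\via{M_1,\dots,M_n}\lp G^\bot\via{N_1,\dots,N_n}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the graph is empty. For $n\ge1$ there are
three cases.
\begin{enumerate}
\item Some $M_i$ or $N_i$ is empty, or $G$ or $G^\bot$ has an isolated vertex.
  This always holds if $n\le3$, because then $G$ or $G^\bot$ has at most one
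  edge, and no edge if $n\le2$. By symmetry, assume that $M_n=\unit$ or that
  $v_n$ is isolated in $G$. With $H=G-v_n$ we then have
  $G\via{M_1,\dots,M_n}=H\via{M_1,\dots,M_{n-1}}\lp M_n$. Apply the induction
  hypothesis to $H$. Then insert the module $N_n$ into
  $H^\bot\via{N_1,\dots,N_{n-1}}$ by Lemma~\ref{lem:ins}, using
  $\Vdash(\Gamma_n\lp M_n)\lp N_n$.
\item The graph $G$ has a module $K=\{v_1,\dots,v_k\}$ with $1<k<n$. With
  $H=G-\{v_2,\dots,v_k\}$ we have
  \[
    G\via{M_1,\dots,M_n}=H\via{K\via{M_1,\dots,M_k},M_{k+1},\dots,M_n},
  \]
  and likewise for $G^\bot$. Apply the induction hypothesis to $K$ and then to
  $H$.
\item Otherwise the side conditions of $\pr$ hold, and we apply that rule.
  \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:id}
For every graph $D$ and every module $X$ of $D$, we have
\[
  \Vdash D^\bot\lp D
  \qquad\text{and}\qquad
  \Vdash D^\bot\lp X\lp(D-X).
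\]
\end{corollary}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:comp} with $G=D$ and one axiom for
each vertex. For the second, apply Lemma~\ref{lem:ins} to the module $X^\bot$ of
$D^\bot$, using the first statement for $X$ and for $D-X$.
\end{proof}

\section{Extraction and Cut}\label{sec:cut}

\begin{theorem}\label{thm:treecut}
If $\Vdash\Gamma\lp A$ and $\Vdash\Delta\lp A^\bot$, then $\Vdash\Gamma\lp\Delta$.
\end{theorem}

\begin{proof}
Let $\pi$ and $\pi'$ be the two given proofs. We use induction on the number of
vertices of $A$, and a secondary induction on the total number of rule instances
in $\pi$ and $\pi'$. The statement and the measure are both symmetric in
$(\Gamma,A,\pi)$ and $(\Delta,A^\bot,\pi')$. If $A=\unit$ we use $\mix$, so let
$A\neq\unit$.

By the main induction hypothesis, we may cut on any graph $D$ with fewer vertices
than $A$. A cut against the second graph of Corollary~\ref{cor:id} therefore lets
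us \emph{extract} any module $X$ from such a $D$:
\begin{equation}\label{eq:extract}
  \text{if}\quad\Vdash\Theta\lp D,
  \quad\text{then}\quad\Vdash\Theta\lp X\lp(D-X).
\end{equation}

\medskip\noindent\textbf{Commutations and axioms.}
Suppose that $A$ is connected but not principal in the last rule of $\pi$. By
Observation~\ref{obs:principal}, some side graph of that rule is
$\Gamma_i=\Gamma_i'\lp A$. Cut the $i$-th premise against $\pi'$, by the secondary
induction hypothesis. Then apply the rule again, with $\Gamma_i'\lp\Delta$ in
place of $\Gamma_i$. If instead $A$ is principal in $\ax$, then $\Gamma=A^\bot$,
and $\pi'$ already proves $\Gamma\lp\Delta$. The same applies to $A^\bot$ and
$\pi'$.

So we may assume that each of $A$ and $A^\bot$, if connected, is principal in an
instance of $\ins$ or $\pr$ that ends its proof. At least one of them is
connected, since the dual of a disconnected graph is connected. If one is
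principal in $\pr$, both are connected by Lemma~\ref{lem:prime}. Up to symmetry,
this leaves the following four cases.

\medskip\noindent\textbf{Case 1: $A$ and $A^\bot$ are both principal in $\pr$.}
By Lemma~\ref{lem:prime}, the two rules decompose $A$ in the same way. After
renumbering, we have $A=P\via{M_1,\dots,M_n}$ and
\[
  \Gamma=\Gamma_1\lp\dots\lp\Gamma_n\lp P^\bot\via{N_1,\dots,N_n},
  \qquad
  \Delta=\Delta_1\lp\dots\lp\Delta_n\lp P\via{L_1,\dots,L_n},
\]
and the premises are $\Gamma_i\lp M_i\lp N_i$ and $\Delta_i\lp L_i\lp M_i^\bot$.
A cut on $M_i$ gives $\Vdash(\Gamma_i\lp\Delta_i)\lp L_i\lp N_i$ for each $i$.
Then $\pr$ gives $\Vdash\Gamma\lp\Delta$.

\medskip
In the other three cases, $A$ is principal in $\ins$. Thus
$\Gamma=\Gamma_1\lp\Gamma_2$ with $\Vdash\Gamma_1\lp B$ and
$\Vdash\Gamma_2\lp(A-B)$, for a non-empty proper module $B$ of $A$. It suffices
to show
\begin{equation}\label{eq:goal}
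  \Vdash\Delta\lp B^\bot\lp(A-B)^\bot,
\end{equation}
because cuts on the smaller graphs $B$ and $A-B$ then give
$\Vdash\Gamma\lp\Delta$.

\medskip\noindent\textbf{Case 2: $A^\bot$ is disconnected.}
Write $A^\bot=D_1^\bot\lp D_2^\bot$ with $D_1$ and $D_2$ non-empty. Starting from
$\Vdash\Delta\lp D_1^\bot\lp D_2^\bot$, use~\eqref{eq:extract} to extract
$(B\cap D_i)^\bot$ from $D_i^\bot$ for $i=1,2$. This gives
\[
  \Vdash\Delta\lp(B\cap D_1)^\bot\lp(B\cap D_2)^\bot
        \lp(D_1\setminus B)^\bot\lp(D_2\setminus B)^\bot,
\]
which is~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 3: $A^\bot$ is principal in $\pr$.}
Write $A$, $\Delta$ and the premises $\Delta_i\lp L_i\lp M_i^\bot$ as in Case~1.
By Lemma~\ref{lem:prime} we may assume $B\subseteq M_1$. Extracting $B^\bot$ from
$M_1^\bot$ in the first premise gives
\[
  \Vdash(\Delta_1\lp B^\bot)\lp L_1\lp(M_1-B)^\bot.
\]
Apply Lemma~\ref{lem:comp}, with $G=P$, to this graph and the other premises.
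Since $A-B=P\via{M_1-B,M_2,\dots,M_n}$, the result is~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 4: $A^\bot$ is principal in $\ins$.}
Now $\Delta=\Delta_1\lp\Delta_2$ with $\Vdash\Delta_1\lp B'^{\bot}$ and
$\Vdash\Delta_2\lp(A-B')^\bot$, for a non-empty proper module $B'$ of $A$. The
two proofs play the same role in this case, and exchanging them exchanges the two
alternatives of Lemma~\ref{lem:overlap}. So we may assume that the first
alternative holds. Partition $A$ into the four possibly empty sets
\[
  X=B\setminus B',\qquad Y=B\cap B',\qquad Z=B'\setminus B,\qquad
  E=A-(B\cup B').
\]
Our assumption says that $B^\bot=X^\bot\lp Y^\bot$. Since $B$ is a module of $A$,
the set $Y$ is a module of $B'$, and $X$ is a module of $A-B'$. Both $B'$ and
$A-B'$ are smaller than $A$, so~\eqref{eq:extract} gives
\[
  \Vdash(\Delta_1\lp Y^\bot)\lp Z^\bot
  \qquad\text{and}\qquad
  \Vdash(\Delta_2\lp X^\bot)\lp E^\bot.
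\]
Since $B'$ is a module of $A$, the set $Z$ is a module of $A-B$, and removing it
leaves $E$. Lemma~\ref{lem:ins} therefore gives
\[
  \Vdash\Delta_1\lp\Delta_2\lp X^\bot\lp Y^\bot\lp(A-B)^\bot,
\]
which is~\eqref{eq:goal}.
\end{proof}

\section{Elimination of the Up-Fragment}\label{sec:up}

It remains to see that every step, whether down or up, is a cut against a
provable implication.

\begin{lemma}\label{lem:step}
If a step of $\SGS\cup\{\up i\}$ leads from $G$ to $H$, then $\Vdash G^\bot\lp H$.
\end{lemma}

\begin{proof}
First consider a rule instance with premise $X$ and conclusion $Y$. We show
$\Vdash X^\bot\lp Y$. For $\dn{ai}$ this is an axiom. For $\up i$ and $\dn{ss}$ it
is the first and the second statement of Corollary~\ref{cor:id}, respectively.
For $\dn p$ it is Lemma~\ref{lem:comp} with $\Gamma_i=(M_i\lp N_i)^\bot$, whose
hypotheses hold by Corollary~\ref{cor:id}. The up-rules of $\SGS$ need no further
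argument, because an instance and its dual have the same graph $X^\bot\lp Y$.

Now let $G=C[X]_R$ and $H=C[Y]_R$, and let $c_1,\dots,c_m$ be the vertices of
$C$. Let $K$ be $C$ with one new vertex whose neighbourhood is $R$. Then
\[
  H=K\via{Y,c_1,\dots,c_m}
  \qquad\text{and}\qquad
  G^\bot=K^\bot\via{X^\bot,c_1^\bot,\dots,c_m^\bot}.
\]
Apply Lemma~\ref{lem:comp} to $\Vdash Y\lp X^\bot$ and the axioms
$c_j\lp c_j^\bot$.
\end{proof}

\begin{theorem}\label{thm:equiv}
For every graph $G$,
\[
  \vdash_{\GS}G
  \quad\Longleftrightarrow\quad
  \vdash_{\SGS\cup\{\up i\}}G
  \quad\Longleftrightarrow\quad
  \Vdash G.
\]
\end{theorem}

\begin{proof}
The first statement trivially implies the second, and the third implies the first
by Lemma~\ref{lem:sound}. Assume the second. We have $\Vdash\unit$. If $\Vdash F$
and a step leads from $F$ to $H$, then $\Vdash H\lp F^\bot$ by
Lemma~\ref{lem:step}, and so $\Vdash H$ by Theorem~\ref{thm:treecut} with
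$\Gamma=\unit$. Following the steps of the proof of $G$, we reach $\Vdash G$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cut} and~\ref{thm:up}]
A proof in $\GS$ followed by a step of $\up i$, $\up{ai}$, $\up{ss}$ or $\up p$,
in any context, is a proof in $\SGS\cup\{\up i\}$. By Theorem~\ref{thm:equiv},
its conclusion is provable in $\GS$.
\end{proof}

\begin{corollary}[Transitivity]
If $\vdash_{\GS}G\multimap H$ and $\vdash_{\GS}H\multimap K$, then
$\vdash_{\GS}G\multimap K$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:equiv} with Theorem~\ref{thm:treecut} for $A=H$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:step} does not use the side conditions of $\dn p$ and
$\up p$. So the same argument shows that the unrestricted versions of these
rules, called $\dn g$ and $\up g$ in~\cite{AHS22}, are admissible too.
\end{remark}

\section{Related and Future Work}\label{sec:related}

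\subsection{Splitting}
The proof in~\cite{AHS22} adapts Guglielmi's splitting method~\cite{Gug07}. It
analyses the last step of a deep inference proof, and its hardest case arises
when $\dn{ss}$, read upwards, moves a module into a prime graph and creates a
larger prime graph. That case does not arise here, because we never analyse a
proof in $\GS$. We only follow its steps, one cut at a time. The rules $\pr$ and
$\ins$ correspond to the two outcomes of the splitting lemma for prime graphs
in~\cite{AHS22}, and Lemma~\ref{lem:comp} is a counterpart of the lemma that
opens Section~5 there.

\subsection{Sequent calculi}
The closest work is that of Acclavio~\cite{Acc23}, which is also, to our
knowledge, the simplest earlier route to the theorem. He shows that a non-empty
graph is provable in $\GS$ exactly when a suitable formula encoding it is
provable in a sequent calculus $\mathsf{MGL}^\circ$ that enjoys cut elimination.
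We owe to that work the overall plan, including the simulation of deep steps by
cuts, and the rule $\pr$, which is his rule for a pair of dual connectives. His
calculus also has a rule that inserts one argument of a main connective. The
operations of our Lemmas~\ref{lem:ins} and~\ref{lem:comp} and
of~\eqref{eq:extract} have counterparts among its admissible rules.

Because $\mathsf{MGL}^\circ$ works on formulas, it needs rules for $\lp$ and
$\otimes$, and a rule that rewrites a connective once an argument has become the
unit. These rules take part in cut elimination. One must then prove that formulas
with the same graph are equivalent, and carry the rules of $\GS$ over to
formulas, which rests on the modular decomposition theorem. Our proof has none of
these stages. The price of working directly on graphs is that two inserted
modules may overlap, and Lemma~\ref{lem:overlap} and Case~4 deal with this
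completely. Apart from soundness, Theorem~\ref{thm:treecut} is our only induction
on tree proofs.

\subsection{Other systems}
Atkey and Kokke~\cite{AK24} avoid splitting by a semantic construction for
$\mathsf{MAV}$, an extension of $\mathsf{BV}$. Stra\ss burger~\cite{Str26}
generalises splitting to obtain interpolation for linear, classical and modal
logics. Both concern systems on formulas. We leave open whether our argument
extends to the systems on graphs with directed edges of~\cite{AHMS22}. These
extend $\mathsf{BV}$, for which deep inference is necessary~\cite{Tiu06}, so
further deep rules may be required.

\section{Conclusion}\label{sec:conclusion}

Cut admissibility for $\GS$ follows from a Gentzen-style induction on the graphs
themselves. The depth that $\GS$ requires is confined to the rule $\ins$, whose
module may lie anywhere in a connected component. The argument also gives a form
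of the subformula property. The premises of each rule of $\GT$ are induced
subgraphs that partition its conclusion. By Theorem~\ref{thm:equiv}, every
theorem of $\GS$ therefore has a tree proof made entirely of its own induced
subgraphs.

\begin{thebibliography}{AHMS22}

\bibitem[Acc23]{Acc23}
M.~Acclavio.
Graphical proof theory I: Sequent systems on undirected graphs.
arXiv:2305.12975, 2023.
See also: Sequent systems on undirected graphs, in \emph{IJCAR 2024}.

\bibitem[AHMS22]{AHMS22}
M.~Acclavio, R.~Horne, S.~Mauw, and L.~Stra\ss burger.
A graphical proof theory of logical time.
In \emph{FSCD 2022}.

\bibitem[AHS20]{AHS20}
M.~Acclavio, R.~Horne, and L.~Stra\ss burger.
Logic beyond formulas: A proof system on graphs.
In \emph{LICS 2020}.

\bibitem[AHS22]{AHS22}
M.~Acclavio, R.~Horne, and L.~Stra\ss burger.
An analytic propositional proof system on graphs.
\emph{Logical Methods in Computer Science}, 18(4):1:1--1:80, 2022.
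arXiv:2012.01102.

\bibitem[AK24]{AK24}
R.~Atkey and W.~Kokke.
A semantic proof of generalised cut elimination for deep inference.
arXiv:2404.06233, 2024.

\bibitem[Gal67]{Gal67}
T.~Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 18:25--66, 1967.

\bibitem[Gen35]{Gen35}
G.~Gentzen.
Untersuchungen \"uber das logische Schlie\ss en I.
\emph{Mathematische Zeitschrift}, 39:176--210, 1935.

\bibitem[Gug07]{Gug07}
A.~Guglielmi.
A system of interaction and structure.
\emph{ACM Transactions on Computational Logic}, 8(1), 2007.

\bibitem[Str26]{Str26}
L.~Stra\ss burger.
Interpolation via generalized splitting.
arXiv:2607.23798, 2026.

\bibitem[Tiu06]{Tiu06}
A.~Tiu.
A system of interaction and structure II: The need for deep inference.
\emph{Logical Methods in Computer Science}, 2(2), 2006.

\end{thebibliography}

\end{document}
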